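# Rényi information flow in the kinetic Ising model: a disordered-phase peak in two dimensions and its absence in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pairwise and global Rényi transfer entropies of the kinetic Ising model are analyzed exactly in the thermodynamic limit. On the square lattice, with Glauber or Metropolis dynamics, we prove that the global transfer entropy has its largest magnitude strictly above the critical temperature for every index $n\ge1$. The pairwise transfer entropy of index 2 has a local minimum at the critical point and a peak in each phase. In every dimension $d\ge3$, we prove that the Shannon transfer entropies of the Glauber dynamics decrease strictly with temperature throughout the disordered phase. For $d\ge4$ this extends to every index. The conjecture that information flow peaks on the disordered side of a transition therefore fails for the Ising model itself in three or more dimensions.

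## I. Introduction

Transfer entropy [1] measures how much the past of one process improves the prediction of another. Barnett *et al.* [2] conjectured that this information flow generally peaks strictly on the disordered side of an order–disorder transition, so that it could give advance warning of the transition. Their evidence was the square-lattice Ising model with Glauber dynamics, where simulations place the peak of the global transfer entropy at $T\approx2.354$, above $T_c\approx2.269$. Deng, Wu and Guo [3] introduced Rényi versions of the measures. Their simulations showed that, at index 2, both the global and the pairwise flow peak above $T_c$, for Glauber and for Metropolis dynamics.

Later work related the peak to spatially shared information [4] and to synergy [5]. Departures from the conjectured behavior have been seen numerically at first-order Potts transitions, where the peak approaches $T_c$ as the system grows [6], and in finite flocks [7]. To our knowledge, the location of the square-lattice peak has not been proved, and no counterexample has been established at a continuous equilibrium transition.

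In this work we prove three results.

1. On the square lattice, for both dynamics and every $n\ge1$, the global flow attains its maximum over all temperatures only at $T>T_c$.
2. On the square lattice, for both dynamics, the pairwise flow of index 2 has a strict local minimum at $T_c$. Besides the peak observed in Ref. [3], it has a peak in the ordered phase.
3. For Glauber dynamics on $\mathbb Z^d$ with $d\ge4$, both flows decrease strictly with $T$ on $[T_c,\infty)$ for every $n>0$. For $d=3$ this holds for the global flow when $n\ne2$, and for the pairwise flow when $n\le4/3$.

The third result includes the Shannon case $n=1$ in all $d\ge3$. For $n>2$ the flows are negative, and the statements refer to their magnitude.

Section II reduces the flows of arbitrary index to one family of equilibrium averages. Section III contains the proofs, and Sec. IV discusses the outcome.

## II. Rényi information flow of arbitrary index

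We take $\mathcal H=-\sum_{\langle ij\rangle}S_iS_j$ on the hypercubic lattice, with $z=2d$ and $\beta=1/T$. Let $h$ be the sum of the $z$ neighbors of $S_0$, and let $S_1$ be one of them. We write
$$x=\beta h,\qquad t=\tanh x,\qquad v=t^2,\qquad w=1-v,$$
and denote by $t_j,v_j$ the values at $h=j$. Given the other spins, $S_0$ has mean $t$.

At each step one of the $N$ sites is chosen at random. If it is the origin, $S_0$ flips with probability
$$P=\tfrac12(1-S_0t)\quad\text{(Glauber)},\qquad P=\min(1,e^{-2S_0x})\quad\text{(Metropolis)}.$$
As in Refs. [2,3], averages are taken in the infinite-volume Gibbs state, with positive magnetization below $T_c$. Put
$$m=\langle S_0\rangle,\qquad \epsilon=\langle S_0S_1\rangle,\qquad A=\langle P\rangle,\qquad B=\langle S_1P\rangle .$$

With $H_n(\xi)=(1-n)^{-1}\log[\xi^n+(1-\xi)^n]$, the transfer entropies of Ref. [3] are
$$T^{\rm R}=\langle H_n(\bar r/N)\rangle-\langle H_n(r/N)\rangle .$$
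Here $\bar r$ is the mean of $P$ given $S_0$. For the global flow $r=P$, and for the pairwise flow $r$ is the mean of $P$ given $S_0$ and $S_1$. By detailed balance the two flip directions carry equal flux for any values of the other spins. Hence
$$\bar r=\frac{A}{1+mS_0},\qquad r_{\rm pw}=\frac{A+BS_1}{1+m(S_0+S_1)+\epsilon S_0S_1}.\tag{1}$$

For $a>0$ define
$$\ell(p)=\int_1^p q^{a-2}dq,\qquad \phi(p)=\frac{1-p+p\,\ell(p)}{a},\qquad F=\langle\phi(r)\rangle-\langle\phi(\bar r)\rangle .\tag{2}$$
Then $\phi''=p^{a-2}$ and $\phi(1)=\phi'(1)=0$, and $\ell$ is nondecreasing in both $p$ and $a$. Since $\langle r\rangle=\langle\bar r\rangle$, multiplying all rates by a constant multiplies $F$ by its $a$th power.

As $\xi\to0$,
$$H_n(\xi)=\begin{cases}(n\xi-\xi^n)/(n-1)+o(\xi^n),&n<2,\\ 2\xi-\frac43\xi^3+o(\xi^3),&n=2,\\ \frac{n}{n-1}(\xi+\frac12\xi^2)+o(\xi^2),&n>2,\end{cases}$$
where the first line is read as $\xi-\xi\log\xi+o(\xi)$ at $n=1$. Linear terms cancel in $T^{\rm R}$, so for $N\to\infty$
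$$T^{\rm R}\simeq\begin{cases}nN^{-n}F&\text{with }a=n,\quad n<2,\\ 8N^{-3}F&\text{with }a=3,\quad n=2,\\ -\frac n{n-1}N^{-2}F&\text{with }a=2,\quad n>2.\end{cases}\tag{3}$$
The cases $n=1,2$ are those of Refs. [2,3]. From now on the global and pairwise flows mean the scaled quantities $F_{\rm gl}$ and $F_{\rm pw}$, with $0<a\le2$ or $a=3$.

When $m=0$, Eq. (1) gives
$$F_{\rm pw}=A^a g(\epsilon),\qquad g(0)=g'(0)=0,\qquad g''(\epsilon)=\tfrac12\sum_\pm(1\pm\epsilon)^{-1-a}.\tag{4}$$
The Taylor coefficients of $g$ are nonnegative, so $g(\epsilon)/\epsilon^2$ increases with $\epsilon$.

## III. Exact results

### A. The square lattice with Glauber and Metropolis dynamics

*Distribution of the local field.* This distribution is known to be exactly computable [8]. We derive it in a form suited to inequalities.

Let $k=\min(\sinh^22\beta,\sinh^{-2}2\beta)$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, multiplied by $2/\pi$, and set
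$$y=(1-k)K,\qquad \Gamma=[E-(1+k)y]/k .$$
We use the following exact correlations [9,10], where $C_{ij}=\langle S_0S_{(i,j)}\rangle$.

| | $m$ | $\epsilon$ | $C_{11}$ | $C_{20}$ |
|---|---|---|---|---|
| $T>T_c$ | $0$ | $\frac12(1-y)\coth2\beta$ | $\Gamma$ | $[\frac{1+k}2(1+y^2)-E^2]/k$ |
| $T<T_c$ | $(1-k^2)^{1/8}$ | $\frac12(1+y)\coth2\beta$ | $E$ | $\frac{1+k}2(1+y^2)-k\Gamma^2$ |

The probabilities $p_j=\Pr(|h|=j)$ sum to one. The identities $\langle ht\rangle=4\epsilon$ and $\langle h^2\rangle=4+8C_{11}+4C_{20}$ read
$$t_2p_2+2t_4p_4=2\epsilon,\qquad p_2+4p_4=1+2C_{11}+C_{20}.$$
They determine all $p_j$, with
$$p_4=\begin{cases}\frac{1+2k}{4k^2}\left[\frac{1+k}2(1-y)^2-(1-E)^2\right],&T>T_c,\\[2pt] \frac{2+k}{4}\left[\frac{1+k}2(1+y)^2-k(1-\Gamma)^2\right],&T<T_c.\end{cases}\tag{5}$$

We also need the Gauss–Kummer series
$$U\equiv2E-(1+k)y=2k\Gamma+(1+k)y=\sum_{j\ge0}\binom{1/2}{j}^2k^{2j}.$$
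Its coefficients are positive, are $O(j^{-3})$, and sum to $4/\pi$. Thus $U\le1+(4/\pi-1)k^2$ and $E=2/\pi+y+O(1-k)$.

As $T\downarrow T_c$ we have $y\simeq\pi^{-1}(1-k)|\log(1-k)|$, which dominates $1-k$. With $\gamma=(\pi-1)/\pi^2$, and up to errors $O(1-k)$,
$$p_0=5\gamma-1+\Big(2-\frac5\pi\Big)y,\quad p_2=2-8\gamma+\Big(\frac8\pi-2\Big)y,\quad p_4=3\gamma-\frac3\pi y.\tag{6}$$

*Bounds in the ordered phase.* Marking critical values by $c$, we claim that for all $T<T_c$
$$p_0\le kp_0^c,\qquad 0\le p_4-p_4^c\le m^6.\tag{7}$$
In this phase
$$p_0=1-(1+k)(1+y)+\frac{2+3k}{2+k}\,p_4,\tag{8}$$
which by Eq. (5) is a function $p_0(y,\Gamma)$ at fixed $k$.

Put $y_0=1-k$, $\Gamma_0=2k/\pi$ and $\delta=(1+k)(y-y_0)\ge0$. The bound on $U$ says that $\delta\le2k(\Gamma_0-\Gamma)$. This implies $\Gamma\le\Gamma_0$ and $y+\Gamma\le y_0+\Gamma_0\le1-k/3$. Factoring the differences of squares gives
$$p_0(y,\Gamma)-p_0(y_0,\Gamma_0)\le\delta\Big[-1+\frac{2+3k}8(y+\Gamma+y_0+\Gamma_0)\Big]\le0 .$$
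Moreover $p_0(y_0,\Gamma_0)/k=\alpha_1k-\alpha_2k^2+\alpha_3k^3$, where
$$\alpha_1=\frac2\pi-\frac12,\qquad \alpha_2=\frac78-\frac3\pi+\frac2{\pi^2},\qquad \alpha_3=\frac38-\frac3{\pi^2}.$$
This cubic increases because $\alpha_2^2<3\alpha_1\alpha_3$, and it equals $p_0^c$ at $k=1$. This proves the first bound.

Since $k(2+k)/(2+3k)\le3/5$, Eq. (8) now gives
$$p_4\le\tfrac35(1+p_0^c)+(1-k^2)K=p_4^c+m^8K.$$
The number $1/K$ is the arithmetic–geometric mean of $1$ and $m^4$, so $K\le m^{-2}$. Finally, $p_4\ge p_4^c$ by Griffiths' inequality, since $p_4$ is a positive combination of spin correlations. This proves Eq. (7).

*The global flow.* Let $a\ge1$. The mean of $P$ given $x$ is $c(x)=w/2$ for Glauber dynamics and $c(x)=1-|t|$ for Metropolis dynamics. The critical acceptance rates are, respectively,
$$A_c=2\gamma/3\approx0.14466,\qquad A_c=1-\sqrt2+2\sqrt2\gamma\approx0.19952 .$$
Let $P_\pm$ be the flip probabilities for $S_0=\pm1$. Detailed balance and Eq. (2) give
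$$\frac{aF_{\rm gl}}{A_c^a}=1+\sum_jp_j\,\zeta(\beta j)-\langle a\phi(\bar r/A_c)\rangle,\tag{9}$$
$$\zeta(x)=\frac{c(x)}{A_c}\Big[\frac{\ell(P_+/A_c)+\ell(P_-/A_c)}2-1\Big].$$

Write $\zeta_j=\zeta(\beta_cj)$. At $T_c$ we have $t_2=1/\sqrt2$ and $t_4=2\sqrt2/3$. For $a=1$ the triple $(\zeta_0,\zeta_2,\zeta_4)$ is therefore $(0.830,-0.184,-0.330)$ for Glauber and $(3.066,-0.396,-0.330)$ for Metropolis dynamics, to three decimals. Since $\ell$ is nondecreasing in $a$, for every $a\ge1$
$$\zeta_0>0.8,\qquad \zeta_2>-0.4,\qquad \zeta_4>-0.4 .\tag{10}$$
We next show that
$$\zeta_2<\zeta_0,\qquad \zeta_4\le\max(\zeta_2,0),\qquad \zeta(\beta j)\le\zeta_j+0.4\,m^8\quad(T<T_c).\tag{11}$$

The ratio $\zeta/c$ is nonincreasing in $|x|$ for Metropolis dynamics, because $\ell$ is increasing. The same holds for Glauber dynamics with $a\le2$, because $\ell$ is then concave. As $c$ also decreases, the first two inequalities follow.

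Below $T_c$ we have $w=k/(1+k)$ at $h=2$ and $w=k^2/(2+k)^2$ at $h=4$. Also $1-t_2=k/(1+k+\sqrt{1+k})$ and $1-t_4=k^2/[(2+k)(2+k+2\sqrt{1+k})]$. In each case $c(\beta j)/k^2$ decreases with $k$, so $k^2\le c(\beta j)/c(\beta_cj)\le1$. Combining $\zeta(\beta j)\le\zeta_j\,c(\beta j)/c(\beta_cj)$ with Eq. (10) gives the third inequality.

In the remaining case, Glauber dynamics with $a=3$, $\zeta$ is a positive multiple of $w(2-w-12A_c^2)$. This is positive and increasing for $0<w\le1/2$, and it is larger at $w=1$ than at $w=1/2$. So Eq. (11) holds again.

For $T<T_c$, put $\omega=A/A_c$. From $\ell(p)\ge\log p$ we obtain
$$\langle a\phi(\bar r/A_c)\rangle\ge1-\omega+\omega\log\frac{\omega}{\sqrt{1-m^2}}\ge1-\sqrt{1-m^2}\ge0.9\,m^6.$$
The last step uses $(1-q)^2(1+q)^3<1.11$ on $[0,1]$, with $q=\sqrt{1-m^2}$. By Eqs. (7), (10) and (11),
$$\sum_j\big[p_j\zeta(\beta j)-p_j^c\zeta_j\big]\le0.4m^8+(p_0-p_0^c)(\zeta_0-\zeta_2)+(p_4-p_4^c)(\zeta_4-\zeta_2)\le0.8\,m^6 .$$
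Hence $F_{\rm gl}(T)<F_{\rm gl}(T_c)$ throughout the ordered phase.

As $T\downarrow T_c$, the last term of Eq. (9) is $O(y^2)$. By Eq. (6), the right side of Eq. (9) differs from its critical value by
$$\Big[\Big(2-\frac5\pi\Big)\zeta_0+\Big(\frac8\pi-2\Big)\zeta_2-\frac3\pi\zeta_4\Big]y+O(1-k).$$
If $\zeta_2\ge0$, the bracket is positive because $\zeta_0>\zeta_2\ge\zeta_4$ and its coefficients sum to zero. If $\zeta_2<0$, then $\zeta_4\le0$ and the bracket exceeds $0.40\cdot0.8-0.55\cdot0.4>0$.

Thus $F_{\rm gl}$ rises above $T_c$ with infinite slope. It is continuous and vanishes as $T\to\infty$, so result 1 follows.

*The pairwise flow of index 2.* Here $a=3$ and $6g=\epsilon^2(3-\epsilon^2)/(1-\epsilon^2)^2$, so $\epsilon g'/g=28/5$ at $T_c$. Above $T_c$, up to errors $O(1-k)$, we have $\epsilon=(1-y)/\sqrt2$ and $A=A_c+A'y$. Equation (6) gives $A'=\frac12-\frac2{3\pi}$ for Glauber and $A'=\sqrt2(1-\frac2\pi)$ for Metropolis dynamics. By Eq. (4),
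$$\frac{F_{\rm pw}}{F_{\rm pw}^c}=1+\Big(\frac{3A'}{A_c}-\frac{28}5\Big)y+O(1-k).$$
The coefficient is positive, since $3A'/A_c\approx5.97$ and $7.73$, respectively.

Below $T_c$, let $o_j=\Pr(h=j)-\Pr(h=-j)$. The identities $\langle h\rangle=4m$ and $\langle t\rangle=m$ give
$$o_2=\frac{(1-t_4)m}{t_2-t_4/2},\qquad o_4=m-\frac{o_2}2,\qquad B=\tfrac12o_2c(2\beta)+o_4c(4\beta).$$
Thus $B/(Am)=\lambda+O(m^6)$, with $\lambda\approx0.547$ for Glauber and $\lambda\approx0.430$ for Metropolis dynamics. Both $A$ and $\epsilon$ are within $O(m^6)$ of their critical values. Expanding $6F_{\rm pw}=\langle r_{\rm pw}^3\rangle-\langle\bar r^3\rangle$ by Eq. (1), we find
$$F_{\rm pw}-F_{\rm pw}^c=\frac{A_c^3m^2}2\left[\frac{\lambda^2}{(\sqrt2-1)^2}+\frac{(\lambda-4+2\sqrt2)^2}{(\sqrt2+1)^2}-1\right]+O(m^4).$$
The bracket is positive because $\lambda>\sqrt2-1$.

So $F_{\rm pw}$ rises on both sides of $T_c$. It vanishes as $T\to\infty$, and also as $T\to0$ because $0\le6F_{\rm pw}\le A$. This proves result 2.

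### B. Three and more dimensions with Glauber dynamics

Let $d\ge3$ and $0<\beta<\beta_c$. Correlations then decay exponentially [11], and local averages are smooth in $\beta$ [12]. They converge to their critical values as $\beta\uparrow\beta_c$ [13]. It therefore suffices to prove $\dot F>0$, where the dot denotes $d/d\beta$. Put
$$\tau_j=\langle v^j\rangle,\qquad \tau=\tau_1,\qquad W=1-\tau=2A,\qquad \sigma^2=\langle x^2\rangle .$$

*Infrared estimates.* Let $D(\mathbf q)=d^{-1}\sum_i\cos q_i$, and let $G_d$ be the Brillouin-zone average of $1/(1-D)$. The infrared bound [14] states that the Fourier transform of $\langle S_0S_j\rangle$ is at most $1/[z\beta(1-D)]$. Integrating against $1$ and against $D^2$ gives
$$z\beta\le G_d,\qquad \sigma^2\le z\beta(G_d-1).\tag{12}$$
It is known that $G_3<1.5164$ and $G_4<1.24$ [15]. By Jensen's inequality $G_d$ is nonincreasing, since $D$ is the mean of its $d$ versions with one coordinate omitted. As $v$ is concave in $x^2$, we have $\tau\le\tanh^2\sigma$. Hence
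$$|x|<1.24,\qquad \sigma^2<0.3,\qquad \tau<\tfrac14\qquad(d\ge4).\tag{13}$$

*Merging of clusters.* For $f$ a function of $h$, write $\Delta f(j)=f(j+2)-2f(j)+f(j-2)$. In a zero-field ferromagnet, $\langle f(h)\rangle$ is nondecreasing in every coupling provided that
$$\Delta f(j)\ge\max\{0,-\Delta f(0)\}\quad\text{for even }j\text{ with }0<|j|\le z-2.\tag{14}$$
In particular this holds for convex $f$.

To prove it, use the Fortuin–Kasteleyn representation [16] in a finite box with free boundary. Clusters carry independent fair signs, and the bond configuration increases stochastically with each coupling. Merging two clusters that contain $i$ and $j$ of the neighbors changes the conditional mean of $f$ by
$$\tfrac{ij}4\,\mathbb E\,\Delta f(R+V_i+V_j').$$
Here $R$ is the contribution of the other clusters. The independent variables $V_i$ and $V_j'$ are uniform on $\{1-i,3-i,\dots,i-1\}$ and $\{1-j,3-j,\dots,j-1\}$.

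At least one of the three summands has no atom larger than $1/2$, so their sum vanishes with probability at most $1/2$. The change is thus nonnegative under Eq. (14). The monotonicity passes to infinite volume.

*A criterion for monotonicity.* Let $\psi(t)$ be smooth and even, and put $L\psi=\psi+w^2\psi''(t)$. We claim that $d\langle\psi\rangle/d\beta>0$ if, for some $\theta\ge0$,
$$(L\psi-\langle\psi\rangle)\cosh x>\theta(\sigma^2-x^2)\qquad\text{for }|x|\le z\beta.\tag{15}$$

Let $\langle\cdot\rangle'$ be the state with the origin removed, so that $\langle\psi\rangle=\langle\psi\cosh x\rangle'/\langle\cosh x\rangle'$. Freeze $\langle\psi\rangle$ and $\sigma$ at their current values, and put $\chi(x)=(\psi-\langle\psi\rangle)\cosh x$. The derivative in question has the sign of $d\langle\chi\rangle'/d\beta$, and $\chi''(x)$ is the left side of Eq. (15).

The function $\chi+\frac\theta{12}(x^4-6\sigma^2x^2)$ is thus even and strictly convex. Its primed average has positive derivative: the change of the state contributes a nonnegative amount by Eq. (14), and the dilation of $x=\beta h$ contributes a positive amount.

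It remains to show that $\langle x^4-6\sigma^2x^2\rangle'$ has nonpositive derivative. Camia, Jiang and Newman [17] proved that the fourth Ursell function of a zero-field ferromagnet, with repeated sites allowed, is nonpositive and nonincreasing in every coupling. Hence $\langle x^4\rangle'-3(\langle x^2\rangle')^2$ is nonincreasing in $\beta$. By Griffiths' inequality, $\langle x^2\rangle'$ is increasing and at most $\sigma^2$. The claim follows.

For example, $Lv=2-3v+2v^2\ge7/8$, while $\tau\le\tanh^2G_3<7/8$. Therefore $\dot\tau>0$.

*The global flow.* Put $b=2-a$, and let $(b)_j$ denote the rising factorial. Averaging over $S_0$ gives $2^aF_{\rm gl}=\langle u\rangle-\phi(W)$, where $u$ is the even part of $(1+t)\phi(1-t)$. Explicitly,
$$u=\frac v2+\rho_b,\qquad \rho_b=\sum_{j\ge2}u_jv^j,\qquad u_j=\frac{(b)_{2j-2}}{(2j)!}+\frac{(b)_{2j-3}}{(2j-1)!}.$$
In particular $u_2=b(b+5)/24$. Differentiating gives
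$$2^a\dot F_{\rm gl}=\big(\tfrac12-\mu\big)\dot\tau+\sum_{j\ge2}u_j\dot\tau_j,\qquad \mu=\int_W^1q^{-b}dq.\tag{16}$$
This is the derivative of $\langle\psi\rangle$ for $\psi=u-\mu v$ with $\mu$ frozen. For $0\le b\le2$, convexity in $b$ gives
$$\mu\le\Big(1-\frac b2\Big)\tau+\frac b2\,\frac\tau W.\tag{17}$$
We treat three cases.

*Case $d\ge4$, $a\le2$.* Each $u_j$ is a polynomial in $b$ with nonnegative coefficients and no constant term. Thus $\rho_b\le b\rho_2/2$, where $\rho_2=xt+\log\cosh x-\frac32v$. The ratio $\rho_2/v$ increases with $|x|$ and is below $0.85$ at $x=1.24$. Hence $\langle\rho_b\rangle\le b/8$.

Every $L(v^j)$ is nonnegative, and $L(v^2)=v^2+12vw^2$. Equations (13) and (17) therefore give
$$L\psi-\langle\psi\rangle\ge\Big(\frac14-\frac b{24}\Big)\Big(\frac74-3v+2v^2\Big)+\frac{5b}{24}(v^2+12vw^2)-\frac b8 .$$
The right side is affine in $b$ and positive at $b=0$. At $b=2$ it equals $\frac1{24}+v(\frac14-\frac34w+5w^2)>0$. So Eq. (15) holds with $\theta=0$.

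*Case $d\ge4$, $a=3$.* Now $6\psi=3W^2v-v^2$. Since $W>3/4$,
$$6(L\psi-\langle\psi\rangle)\ge Q\equiv\tfrac{27}{16}\big(\tfrac74-3v+2v^2\big)-v^2-12vw^2 .$$
We have
$$64\big(Q-\tfrac32+\tfrac{23}4v\big)=93-724v+1688v^2-768v^3 .$$
For $v\le1/3$ this is at least $93-724v+1432v^2$, which has no real root. On $[1/3,1]$ it is increasing. So it is positive on $[0,1]$.

Next, $1/\cosh x\le1-v/2$. Also $x^2/\cosh x\ge v$ for $|x|\le1.24$, because $(\sinh^2x-x^2)/x^4$ increases with $|x|$ and is below $1/2$ at $1.24$. Therefore $Q\cosh x>5(0.3-x^2)$, and Eq. (15) holds with $\theta=5/6$.

*Case $d=3$, $a\le2$.* Put $s=v_2$. By Eq. (12), $\beta<0.2528$ and $s<0.218$. The other values of $v$ are
$$v_4=\frac{4s}{(1+s)^2},\qquad v_6=\frac{s(3+s)^2}{(1+3s)^2}.$$
We shall prove
$$\dot\tau_j\ge0\quad(j\ge2),\qquad \dot\tau_2\ge2s\dot\tau,\tag{18}$$
$$\tau<0.422,\qquad \tau<\frac{3+7s}{9+7s}.\tag{19}$$
These suffice. Indeed $b(b+5)\ge9b-4$, so Eqs. (16)–(18) give
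$$\frac{2^a\dot F_{\rm gl}}{\dot\tau}\ge\Big(1-\frac b2\Big)\Big(\frac12-\frac s3-\tau\Big)+\frac b2\Big(\frac12+\frac{7s}6-\frac\tau W\Big),$$
which is positive by Eq. (19).

To prove Eq. (18), note that $2s<v_4\le4s$ and
$$\frac{v_6}{v_4}=\Big[1+\frac{(1-s)^2}{2+6s}\Big]^2>1.4 .$$
Hence $v_6^2+v_2^2>2v_4^2$, and $v^2$ is a convex sequence in $h=0,\pm2,\pm4,\pm6$. So is $v^j$ for every $j\ge2$. Since $v^j$ is also nondecreasing in $\beta$ at fixed $h$, we get $\dot\tau_j\ge0$.

Next take $f=(v-s)^2$ with $s$ frozen, and let $X_j=v_j/s-1$. Then
$$\Delta f(0)=-2s^2,\qquad \Delta f(2)=s^2(1+X_4^2)>2s^2,\qquad \Delta f(4)=s^2(X_6^2-2X_4^2).$$
Both $X_4$ and $X_6/X_4=8(1+s)^3/[(3+s)(1+3s)^2]$ decrease with $s$. At $s=0.218$ we have $X_6>2.7853$ and $X_4<1.6963$, so $X_6^2-2X_4^2>2$ on the whole range. Thus Eq. (14) holds.

At fixed $h$, the derivative $2(v-s)\,\partial v/\partial\beta$ is also nonnegative. Hence $d\langle f\rangle/d\beta=\dot\tau_2-2s\dot\tau\ge0$, which completes Eq. (18).

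To prove Eq. (19), let $e_j$ be the elementary symmetric polynomials in the six neighbors, and put $M=v_6+2v_4-v_2$. Checking the four values of $|h|$ verifies
$$32v=15v_2+6v_4+v_6+Me_2-(2v_4+v_2-v_6)(e_4-3e_6)-4(3v_4-3v_2-v_6)e_6 .$$
The last two coefficients satisfy
$$2v_4+v_2-v_6\ge3v_4-3v_2-v_6=\frac{4s^2(3+s)(2+s-7s^2)}{(1+s)^2(1+3s)^2}>0 .$$

We also have $\langle e_4\rangle\ge3\langle e_6\rangle\ge0$. Indeed, given the clusters, each spin product has mean 0 or 1. If $e_6$ has mean 1, the neighbors split into three connected pairs, and the complement of each pair contributes 1 to $e_4$.

Finally, $h^2=6+2e_2$, so Eq. (12) gives $\langle e_2\rangle\le1.5492/\beta-3$. Altogether,
$$\tau\le\frac{s^2(3+5s)}{(1+3s)^2}+\frac{1.5492}{32}\,\frac M\beta .\tag{20}$$

We claim that $M<7.22\beta$. The function $\tanh^2x/x$ increases on $(0,1]$, and $M\le v_6+\frac74v_4$. For $\beta\le1/6$ this gives
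$$M/\beta\le6\big(\tanh^21+\tfrac74\tanh^2\tfrac23\big)<7.05 .$$
On $[1/6,0.2528]$, $M$ is concave in $\beta$, because $d^2v/dx^2=2w(1-3v)$ and $v_2<1/3<v_4$. At $\tanh2\beta=2/5$ we have $\beta\approx0.21182$, $M\approx1.52066$ and $dM/d\beta\approx7.2154$. The tangent there has negative intercept, which proves the claim.

The second term of Eq. (20) is thus below $0.35$. The first increases with $s$ and is below $0.072$, so $\tau<0.422$.

For $s\le0.045$ the other inequality in Eq. (19) follows from $\tau\le v_6<1/3$. For larger $s$, after replacing the second term of Eq. (20) by $0.35$ and clearing denominators, it suffices that
$$-3+73s-21s^2-501s^3-700s^4>0 .$$
This polynomial is concave, and it is positive at $s=0.045$ and $s=0.218$. This completes the global part of result 3.

*The pairwise flow.* We show that $\dot F_{\rm pw}>0$ whenever $\tau<1/(1+a)$. By Eqs. (13) and (19), this covers $a\le3$ for $d\ge4$ and $a\le4/3$ for $d=3$. Since $\dot\epsilon\ge0$, Eq. (4) reduces the task to showing that $\log(W^a\epsilon^2)$ has positive derivative.

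Write $d/d\beta=\partial_0+\partial_1$. The derivative $\partial_0$ acts on the coupling of the bonds at the origin, including the factor $\beta$ in $x$, and $\partial_1$ acts on all other bonds. Put $Y=\langle xt\rangle=z\beta\epsilon$.

The representation by $\langle\cdot\rangle'$ gives $\beta\partial_0\langle f(x)\rangle=\langle xf'\rangle+{\rm Cov}(f,xt)$. Consequently
$$\beta\partial_0\tau=\langle xt(2-v-\tau)\rangle\le2WY,\qquad \beta\partial_0\log\epsilon=\frac{\sigma^2}Y-Y\ge\frac{WY}\tau .$$
The first inequality holds because $xt$ and $v$ both increase with $|x|$. The second is the Cauchy–Schwarz bound $Y^2\le\sigma^2\tau$. Therefore
$$\beta\partial_0\log(W^a\epsilon^2)\ge2Y(W/\tau-a)>0 .$$

For the other bonds, the convexity of $(v-\tau)\cosh x$ shown above gives $\partial_1\tau\ge0$. On $|x|\le G_3$ we have $|x|\le2|t|$. Thus $Y\le2\tau$, and $xt-v$ is convex in $x$, its second derivative being $2w(3v-xt)$. Equation (14) then gives $\partial_1Y\ge\partial_1\tau$, and so
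$$\partial_1\log(W^a\epsilon^2)\ge\Big(\frac1\tau-\frac aW\Big)\partial_1\tau\ge0 .$$
This completes the proof of result 3.

## IV. Conclusions and discussion

The disordered-phase peaks observed in Refs. [2,3] are exact properties of the infinite square lattice, and the global one persists for every index $n\ge1$. The pairwise flow of index 2 also has a peak below $T_c$. It rises from the critical point on that side as $m^2\propto(T_c-T)^{1/4}$.

For $d\ge3$ the Shannon flows of the Glauber dynamics have no local maximum in the disordered phase. The conjecture of Ref. [2] thus fails at a continuous transition, with the same interaction and dynamics that motivated it.

The case $n>2$ displays the mechanism. For Glauber dynamics above $T_c$ one has $F_{\rm gl}=A(1-2A)/4$, which is largest when one attempted flip in four is accepted. On the square lattice $A_c\approx0.145$, so a cooling system passes this rate before it orders. For $d\ge3$, Eqs. (13) and (19) give $A>0.289$ throughout the disordered phase, so it orders first.

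Several questions remain open. In two dimensions we have not treated $n<1$ or compared the heights of the two pairwise peaks. In three dimensions our bounds do not reach the global flow at $n=2$ or the pairwise flow at $n>4/3$. For $d\ge3$ we have not treated Metropolis dynamics, nor decided whether the Glauber maximum lies at $T_c$ or below it.
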